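\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\PR}{\mathbb{P}}
\newcommand{\EW}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dx}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cE}{\mathcal{E}}

\title{A Short Proof of the Minimax $L_2$-Separation Rate\\ in Testing Sobolev-type Regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A function $f$ in a Sobolev ball $B_t(R)$ is observed in Gaussian white noise of level $1/\sqrt n$, and one wants to know whether it lies in the smaller ball $B_s(R)$, $s>t$. Gutzeit showed that the minimax $L_2$-separation rate of this problem is
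$$\rho^\ast\sim n^{-\frac{t}{2t+1/2}}.$$
We give a proof whose upper bound takes less than a page. The distance from $f$ to $B_s(R)$ depends only on the norms of the wavelet levels of $f$. The whole vector of these norms can be estimated at the rate above, so a plug-in test succeeds by the triangle inequality. The argument holds for every $n$, lowers the constant from $1346$ to $10$, and shows why $s$ plays no role.
\end{abstract}

\noindent\textbf{MSC:} 62G10.\\
\textbf{Keywords:} minimax testing, separation rate, Gaussian white noise, Sobolev ball, norm estimation.

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
Let $n\geq1$ be an integer and $W$ a standard Brownian motion. The data are a path of
\begin{equation}\label{model}
\dx Y(x)=f(x)\,\dx x+\frac1{\sqrt n}\,\dx W(x),\qquad x\in[0,1],
\end{equation}
with $f\in L_2=L_2([0,1])$ unknown. We write $\PR_f$ and $\EW_f$ for the law of $Y$ and its expectation, $\|\cdot\|$ for the $L_2$-norm, and $\dist$ for the corresponding distance.

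\paragraph{Testing problem}
Fix $s>t>0$ and $R>0$, and let $B_s(R)\subseteq B_t(R)$ be the Sobolev balls defined in Section~\ref{setting}. For $\rho>0$ put
$$\widetilde B_{s,t}(R,\rho)=\{g\in B_t(R):\ \dist(g,B_s(R))>\rho\}$$
and consider
$$H_0:\ f\in B_s(R)\qquad\text{vs.}\qquad H_1:\ f\in\widetilde B_{s,t}(R,\rho).$$
The risk of a test $\varphi$ and the minimax separation distance at level $\eta\in(0,1)$ are
\begin{align*}
\mathcal R(\varphi,\rho)&=\sup_{f\in B_s(R)}\PR_f(\varphi=1)+\sup_{f\in\widetilde B_{s,t}(R,\rho)}\PR_f(\varphi=0),\\
\rho^\ast(\eta)&=\inf\{\rho>0:\ \mathcal R(\varphi,\rho)\leq\eta\text{ for some test }\varphi\},
\end{align*}
where a supremum over the empty set is $0$.

\paragraph{Related questions and literature}
Two neighbouring subjects provide the background. The first is signal detection, where the null hypothesis is $f=0$ and the rate is $n^{-t/(2t+1/2)}$; see Ingster \cite{Ing93}, and Baraud \cite{Bar02} for nonasymptotic bounds. The second is the theory of adaptive confidence sets. There Bull and Nickl \cite{Bul13} tested a smoothness hypothesis at the rate $\max(n^{-s/(2s+1)},n^{-t/(2t+1/2)})$, which exceeds the detection rate when $s<2t$.

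Carpentier \cite{Car15} attained the detection rate for balls that constrain each wavelet level separately. The closest work is that of Gutzeit \cite{Gut19}, who did so for the balls $B_s(R)$, in which the levels share one constraint. It is his theorem that we reprove, and we know of no other proof of it. The result is specific to the shape of the null hypothesis: for an orthant, testing is nearly as hard as estimation \cite{Bla18}.

Our ingredients are known. The cut-off level and the quadratic statistics are those of \cite{Car15,Gut19}. Estimating a norm by the square root of an unbiased estimator of its square is classical \cite{Lep99}. Collier, Comminges and Tsybakov \cite{Col17} show that in dimension $d$ this has squared risk of order $\sqrt d/n$, uniformly in the mean, and they derive detection tests from it. Our Lemma~\ref{normlemma} is a version of that bound, proved here in a few lines. A related estimate controls a variance term in \cite[Lemma~5.4]{Gut19}. What we add is the observation that this bound, summed over the levels, already solves the composite problem. The lower bound is Ingster's standard argument and is included for completeness.

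\section{Setting}\label{setting}
\paragraph{Wavelet levels and Sobolev balls}
As in \cite{Gut19}, we work with an orthonormal wavelet basis $\{\psi_{j,k}:j\geq2,\ 1\leq k\leq2^j\}$ of $L_2$. Only its orthonormality and the sizes of its levels will matter. Let $P_j$ be the orthogonal projection onto level $j$, the span of $\psi_{j,1},\dots,\psi_{j,2^j}$. For $\gamma>0$,
$$B_\gamma(R)=\Big\{g\in L_2:\ \sum_{j\geq2}4^{j\gamma}\|P_jg\|^2\leq R^2\Big\}.$$

\paragraph{Discrete observation scheme}
Put $a_{j,k}=\langle f,\psi_{j,k}\rangle$. The observed coefficients are
$$\widehat a_{j,k}=\int_0^1\psi_{j,k}\,\dx Y=a_{j,k}+\frac{\xi_{j,k}}{\sqrt n},$$
with independent standard normal $\xi_{j,k}$. Throughout,
$$N=n^{\frac1{2t+1/2}},\qquad J=\lfloor\log_2N\rfloor,\qquad\cJ=\{2,\dots,J\},\qquad\eps=n^{-\frac t{2t+1/2}}.$$
Since $\eps=N^{-t}=N^{1/4}/\sqrt n$ and $2^J\leq N<2^{J+1}$, we have
\begin{equation}\label{balance}
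\frac{2^{J/2}}n\leq\eps^2,\qquad2^{-(J+1)t}<\eps\leq2^{-Jt}.
\end{equation}
The Euclidean norm on $\mathbb R^{\cJ}$ is denoted by $|\cdot|$. If $J<2$, then $\mathbb R^{\cJ}=\{0\}$, and the upper bound proofs remain valid as written.

\section{Main results}
\subsection{Upper Bound}
\paragraph{The test}
Define the level norms and their estimators by
$$r_j=\|P_jf\|,\qquad U_j=\sum_{k=1}^{2^j}\widehat a_{j,k}^{\,2}-\frac{2^j}n,\qquad\widehat r_j=\sqrt{|U_j|},$$
and let $r=(r_j)_{j\in\cJ}$ and $\widehat r=(\widehat r_j)_{j\in\cJ}$. Under $H_0$, the vector $r$ belongs to the ellipsoid
$$\cE=\Big\{x\in\mathbb R^{\cJ}:\ \sum_{j\in\cJ}4^{js}x_j^2\leq R^2\Big\}.$$
We reject when $\widehat r$ is far from this ellipsoid:
\begin{equation}\label{test}
\varphi=\mathbf 1\Big\{\min_{x\in\cE}|\widehat r-x|>\tau\Big\},\qquad\tau=\frac{5\eps}{\sqrt\eta}.
\end{equation}

\begin{thm}\label{UB}
Let $\eta\in(0,1)$ and $n\geq1$. The test \eqref{test} satisfies $\mathcal R(\varphi,\rho)\leq\eta$ for every $\rho\geq(10/\sqrt\eta+R)\,\eps$. In particular,
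$$\rho^\ast(\eta)\leq\Big(\frac{10}{\sqrt\eta}+R\Big)\,n^{-\frac t{2t+1/2}}.$$
\end{thm}

\subsection{Remark on the relation to \cite{Gut19}}
Theorem~3.1 of \cite{Gut19} gives the same bound with the larger factor
\begin{equation}\label{oldconstant}
\frac{1346}{\sqrt\eta}+\frac R{1-2^{-t}}.
\end{equation}
Its test $\varphi_G$ estimates all the partial sums $\sum_{i\leq j}4^{is}r_i^2$. These estimators carry the weights $4^{is}$, and their variances depend on $f$. The proof therefore locates a transition level, bounds the partial sum at that level by a case analysis, estimates the unknown variance, and divides the error probability among the levels.

None of these steps is needed for \eqref{test}. The risk of $\widehat r$ is bounded uniformly in $f$, and the weights enter only through the fixed set $\cE$, about which the proof uses almost nothing. This is why the rate is free of $s$.

The statement in \cite{Gut19} also names the particular test $\varphi_G$. To cover that clause as well, we prove the following in Section~\ref{oldtest}. It is not used for the rate.

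\begin{prop}\label{old}
Let $\eta\in(0,1)$ and $n\geq1$. Then $\mathcal R(\varphi_G,\rho)\leq\eta$ for every $\rho\geq(240/\sqrt\eta+R)\,\eps$, and hence whenever $\rho/\eps$ is at least \eqref{oldconstant}.
\end{prop}

\subsection{Lower Bound}
\begin{thm}\label{LB}
Let $\eta\in(0,1)$, $\kappa=\ln(1+4(1-\eta)^2)$ and $0<c\leq\frac12\min\{R,2^{-t}\kappa^{1/4}\}$. Suppose that $J\geq2$ and
$$n\geq\Big(\frac{2^{s-t}R}c\Big)^{\frac{2t+1/2}{s-t}}.$$
Then $\mathcal R(\varphi,\rho)>\eta$ for every test $\varphi$ and every $\rho\leq c\eps$. In particular,
$$\rho^\ast(\eta)\geq c\,n^{-\frac t{2t+1/2}}.$$
\end{thm}

As $\kappa<2$, the constant $C_\eta=\frac12\min\{R,2^{-t}\sqrt\kappa/16\}$ of \cite[Theorem~3.2]{Gut19} is an admissible $c$, and it yields the threshold on $n$ stated there. The condition $J\geq2$ is implicit in that theorem, whose prior lives on level $J$.\footnote{It cannot be omitted. For $t=2$, small $R$ and large $s$, one has $C_\eta=R/2$ and the threshold allows $n=23$. Then $C_\eta\eps>R/16$, while all elements of $B_2(R)$ have norm at most $R/16$, so the alternative is empty.} Together, Theorems~\ref{UB} and~\ref{LB} give $\rho^\ast(\eta)\sim n^{-t/(2t+1/2)}$.

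\section{Alternative settings}
\paragraph{Other smoothness balls}
For $0<q\leq\infty$, let $B_{\gamma,q}(R)$ consist of the $g$ for which $(2^{j\gamma}\|P_jg\|)_{j\geq2}$ has $\ell_q$-(quasi-)norm at most $R$. Take $B_{s,q}(R)$ as null hypothesis and the alternatives from $B_{t,q}(R)$, and define $\cE$ with the $\ell_q$-norm. The only change in Section~\ref{proofUB} is the tail bound, which becomes
$$\sum_{j>J}r_j^2\leq R^2\sum_{j>J}4^{-jt}\leq\frac{R^2\eps^2}{1-4^{-t}}.$$
So Theorem~\ref{UB} holds with the factor $10/\sqrt\eta+R/\sqrt{1-4^{-t}}$. Theorem~\ref{LB} is unchanged, because its proof involves a single level. The rate is thus the same for all $q$, and the case $q=\infty$ is the rate found in \cite{Car15}.

\paragraph{Heteroscedastic noise}
Suppose that $\dx W(x)$ in \eqref{model} is multiplied by an unknown function $\sigma(x)$ with $|\sigma|\leq1$, and that two independent copies of $Y$ are available. Following \cite[Section~3.3]{Car15}, take $U_j=\sum_k\widehat a^{(1)}_{j,k}\widehat a^{(2)}_{j,k}$. The covariance matrix of the coefficients of one copy has operator norm at most $1/n$. Hence $U_j$ has mean $r_j^2$ and variance at most $2r_j^2/n+2^j/n^2$. This is below the value in \eqref{variance}, so Theorem~\ref{UB} and its proof carry over.

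\section{Proof of Theorem \ref{UB}}\label{proofUB}
\subsection{General preparations}
\paragraph{Estimation of the level norms}
\begin{lemma}\label{normlemma}
For every $f\in L_2$ and $j\geq2$, we have $\EW_f(\widehat r_j-r_j)^2\leq3\cdot2^{j/2}/n$.
\end{lemma}
\begin{proof}
The difference $U_j-r_j^2=\sum_k\big(2a_{j,k}\xi_{j,k}/\sqrt n+(\xi_{j,k}^2-1)/n\big)$ is a sum of uncorrelated centred terms, so
\begin{equation}\label{variance}
\EW_f(U_j-r_j^2)^2=\frac{4r_j^2}n+\frac{2^{j+1}}{n^2}.
\end{equation}
With $v=2^{j/2}/n\geq2/n$, this is at most $2vr_j^2+2v^2$. The error $e_j=|\widehat r_j-r_j|$ satisfies
\begin{equation}\label{root}
e_j\max(e_j,r_j)\leq e_j(\widehat r_j+r_j)=\big||U_j|-r_j^2\big|\leq|U_j-r_j^2|.
\end{equation}
Let $m=\EW_fe_j^2$. Squaring \eqref{root} and taking expectations shows that $mr_j^2$ and $m^2\leq\EW_fe_j^4$ are both at most $2vr_j^2+2v^2$. Therefore
$$\tfrac23mr_j^2+\tfrac13m^2\leq2vr_j^2+2v^2,$$
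which is impossible if $m>3v$.
\end{proof}

\paragraph{Reduction to the level norms}
\begin{lemma}\label{lift}
If $f\in B_t(R)$ and $x\in\cE$, then $\dist(f,B_s(R))\leq|r-x|+R\eps$.
\end{lemma}
\begin{proof}
Write $P_jf=r_ju_j$, where $u_j$ is a unit vector in level $j$. Then $h=\sum_{j\in\cJ}x_ju_j$ lies in $B_s(R)$, and $\|f-h\|^2=|r-x|^2+\sum_{j>J}r_j^2$. By \eqref{balance}, the last sum is at most $4^{-(J+1)t}R^2\leq R^2\eps^2$.
\end{proof}

\subsection{Conclusion}
By Lemma~\ref{normlemma} and \eqref{balance}, every $f\in L_2$ satisfies
$$\EW_f|\widehat r-r|^2\leq\frac3{1-2^{-1/2}}\cdot\frac{2^{J/2}}n\leq11\eps^2.$$
By Markov's inequality, the event $|\widehat r-r|\leq\tau$ fails with probability at most $11\eta/25<\eta/2$. It suffices to check that the test is correct on this event.

Under $H_0$ we have $r\in\cE$, so $\varphi=0$. Conversely, suppose that $f\in B_t(R)$ and $\varphi=0$. Then some $x\in\cE$ has $|\widehat r-x|\leq\tau$, so $|r-x|\leq2\tau$. Lemma~\ref{lift} gives $\dist(f,B_s(R))\leq2\tau+R\eps\leq\rho$, so $H_1$ does not hold. \qed

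\section{Proof of Theorem \ref{LB}}
\subsection{Description of the Strategy}
We compare $\PR_0$ with a mixture of alternatives, as in \cite{Ing93,Bar02,Car15,Gut19}. If $L$ is the density of such a mixture with respect to $\PR_0$, then every test satisfies
\begin{equation}\label{chi}
\mathcal R(\varphi,\rho)\geq\EW_0[\varphi+(1-\varphi)L]\geq\EW_0\min(1,L)=1-\tfrac12\EW_0|L-1|\geq1-\tfrac12\sqrt{\EW_0L^2-1}.
\end{equation}

\subsection{Application to the Problem}
\paragraph{Priors}
Let $b=2c\,2^{-J(t+1/2)}$ and $f_\omega=b\sum_k\omega_k\psi_{J,k}$, with $\omega$ uniform on $\{-1,1\}^{2^J}$. Then $\|f_\omega\|=2c\,2^{-Jt}$, and $f_\omega\in B_t(R)$ because $2c\leq R$. The assumption on $n$ gives $2^{J(s-t)}>(N/2)^{s-t}\geq R/c$. Every $h\in B_s(R)$ has $\|P_Jh\|\leq R2^{-Js}$, so
$$\dist(f_\omega,B_s(R))\geq2c\,2^{-Jt}-R2^{-Js}>c\,2^{-Jt}\geq c\eps\geq\rho.$$
Thus each $f_\omega$ belongs to the alternative.

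\paragraph{Statistical distance}
The mixture has density $L=\prod_ke^{-nb^2/2}\cosh(nb\,\widehat a_{J,k})$. Under $\PR_0$ the factors are independent, each with second moment $\cosh(nb^2)$. Using $\cosh y\leq e^{y^2/2}$ and $n^2=N^{4t+1}<2^{(J+1)(4t+1)}$, we obtain
$$\ln\EW_0L^2\leq2^{J-1}n^2b^4<(2^{t+1}c)^4\leq\kappa.$$
Hence $\EW_0L^2-1<4(1-\eta)^2$, and \eqref{chi} gives $\mathcal R(\varphi,\rho)>\eta$. \qed

\section{Proof of Proposition \ref{old}}\label{oldtest}
\paragraph{The test of \cite{Gut19}}
All indices range over $\cJ$. Put $w_j=4^{js}$ and
$$S_j=\sum_{i\leq j}w_ir_i^2,\qquad\widehat S_j=\sum_{i\leq j}w_iU_i,\qquad M_j=\max_{i\leq j}w_ir_i,\qquad\widehat M_j=\max_{i\leq j}w_i\widehat r_i.$$
The sequences $\alpha_j=\frac\eta4(1-2^{-1/5})2^{(j-J)/5}$ and $\beta_j=\frac\eta2(1-2^{-1/2})2^{-j/2}$ each have sum at most $\eta/4$. Let
$$p_j=2\sqrt{\frac{j-1}{n\alpha_j}},\qquad q_j=\frac{2^{1+j/2}}{n\sqrt{\alpha_j}},\qquad d_j'=\frac2{\sqrt{n\beta_j}},\qquad d_j''=\Big(\frac{2^{j+1}}{n^2\beta_j}\Big)^{1/4},\qquad d_j=d_j'+d_j''.$$
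In this notation, $\varphi_G=0$ exactly when
\begin{equation}\label{accept}
\widehat S_j\leq R^2+p_j(\widehat M_j+w_jd_j)+w_jq_j\qquad\text{for all }j.
\end{equation}

\paragraph{A good event}
By \eqref{variance} and independence, $\Var\widehat S_j\leq\alpha_j(p_jM_j+w_jq_j)^2$ and $\Var U_j\leq\beta_j(d_j'r_j+(d_j'')^2)^2$. By Chebyshev's inequality, with probability at least $1-\eta/2$ we have, for all $j$,
$$|\widehat S_j-S_j|\leq p_jM_j+w_jq_j,\qquad|U_j-r_j^2|\leq d_j'r_j+(d_j'')^2.$$
We work on this event. By \eqref{root}, the second inequality forces $e_j\leq d_j$. As $w_jd_j$ increases with $j$, it follows that $|\widehat M_j-M_j|\leq w_jd_j$. Under $H_0$ we have $S_j\leq R^2$, so \eqref{accept} holds. Conversely, \eqref{accept} implies
\begin{equation}\label{excess}
S_j-R^2\leq2p_jM_j+2w_j(p_jd_j+q_j)\qquad\text{for all }j.
\end{equation}
By Lemma~\ref{lift}, it remains to deduce from \eqref{excess} that $|r-x|\leq240\eps/\sqrt\eta$ for some $x\in\cE$.

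\paragraph{Soft thresholding}
Let $g=2^{J/10}/\sqrt{n\eta}$. From $\alpha_j^{-1/2}\leq6\cdot2^{(J-j)/10}/\sqrt\eta$, $\beta_j^{-1}\leq8\cdot2^{j/2}/\eta$ and $j-1\leq4\cdot2^{j/5}$ we get
$$p_j\leq24g,\qquad q_j\leq12g^22^{3j/10},\qquad d_j\leq\frac{8\cdot2^{3j/8}}{\sqrt{n\eta}}\leq8g\,2^{3j/10}.$$
Take $\delta_j=100g\,2^{3j/20}$, which is proportional to the separation sequence used in \cite{Gut19}. Then, for all $i,j$,
$$\delta_i\geq4p_j,\qquad\delta_j^2\geq4(p_jd_j+q_j),\qquad|\delta|\leq\frac{100\cdot2^{J/4}}{\sqrt{(1-2^{-3/10})\,n\eta}}\leq\frac{240\eps}{\sqrt\eta}.$$
Put $x_j=\max(r_j-\delta_j,0)$, so that $|r-x|\leq|\delta|$. We claim that $x\in\cE$.

This is clear if $x=0$. Otherwise let $j$ be the last index with $x_j>0$, and choose $i\leq j$ with $w_ir_i=M_j$. Since $w_i\leq w_j$, we have $r_i\geq r_j>\delta_j\geq\delta_i$. Now $r_l^2-x_l^2$ is nonnegative for all $l$, and it is at least $\delta_lr_l$ for $l\in\{i,j\}$. Therefore
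$$S_j-\sum_{l\in\cJ}w_lx_l^2\geq\max(\delta_iM_j,\,w_j\delta_j^2)\geq\tfrac12\delta_iM_j+\tfrac12w_j\delta_j^2\geq S_j-R^2,$$
where the last step is \eqref{excess}. Hence $x\in\cE$. \qed

\end{document}
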